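\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dl}{\mathrm{d}^{\Lambda}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\solvmfd}{\Gamma\backslash G}
\newcommand{\step}[2]{\smallskip\noindent\texttt{Step #1} -- {\itshape #2}\ }
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\title{Symplectic cohomologies of solvmanifolds via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bott-Chern cohomology, Aeppli cohomology, solvmanifold, symplectic structure}
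\subjclass[2020]{22E25; 53D05; 57T15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D. Angella and H. Kasuya that an explicit finite-dimensional complex computes the symplectic Bott-Chern and Aeppli cohomologies of a solvmanifold. No comparison theorem for de Rham cohomology is assumed. Kasuya's de Rham theorem is proved along the way, by inverting one triangular operator made of Lie derivatives.
\end{abstract}

\maketitle

\section*{Introduction}

The Bott-Chern and Aeppli cohomologies of a complex manifold are built from the two anti-commuting differentials $\partial$ and $\overline\partial$. A symplectic manifold $(X,\omega)$ also carries such a pair, namely, $\de$ and the Koszul-Brylinski co-differential $\dl$, \cite{brylinski}. The resulting {\em symplectic Bott-Chern} and {\em Aeppli cohomologies},
$$ H^\bullet_{BC}(X;\R) \;:=\; \frac{\ker\de\cap\ker\dl}{\imm\de\dl} \qquad\text{and}\qquad H^\bullet_{A}(X;\R) \;:=\; \frac{\ker\de\dl}{\imm\de+\imm\dl} \;, $$
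are due to L.-S. Tseng and S.-T. Yau, \cite{tseng-yau}.

\medskip

Let $X=\solvmfd$ be a {\em solvmanifold}: $G$ is a connected simply-connected solvable Lie group, and $\Gamma$ is a discrete subgroup with compact quotient. Left-invariant forms compute the de Rham cohomology of $X$ under the hypotheses of K. Nomizu, A. Hattori, or G.~D. Mostow, \cite{nomizu, hattori, mostow}. M. Macr\`i showed that they then compute the two cohomologies above for any left-invariant $\omega$, \cite{macri}. For arbitrary $G$ and $\Gamma$, H. Kasuya found a finite-dimensional complex $A^\bullet_\Gamma$ of complex-valued forms, recalled in \eqref{eq:A}, which computes the de Rham cohomology, \cite[Corollary 7.6]{kasuya}. Our subject is its symplectic counterpart.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:main}).}
{\itshape Let $\omega$ be a symplectic form on a solvmanifold $X=\solvmfd$, with $\omega\in A^2_\Gamma$. Then the inclusion of $A^\bullet_\Gamma$ in the complex of all forms induces isomorphisms in symplectic Bott-Chern and Aeppli cohomologies.}
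\smallskip

This is the main result of D. Angella and H. Kasuya in \cite[Theorem 6.8]{angella-kasuya}. There $\omega$ is also required to be left-invariant, which will not be needed.

The original proof starts from Kasuya's de Rham theorem, which depends on algebraic hulls and on Mostow's theorem. It constructs a retraction from twisted symmetrization maps, applies spectral sequences and a criterion from \cite{angella-kasuya-1} to an auxiliary double complex, and reaches the Aeppli cohomology through the fourth-order Hodge theory of \cite{tseng-yau}. Later results can replace these homological steps. By J. Stelzig's structure theory, a map of double complexes that is an isomorphism on row and column cohomologies is one on Bott-Chern and Aeppli cohomologies too, \cite[Proposition E]{stelzig}; compare also the exact sequences in \cite[Theorem 4.2]{tsai-tseng-yau}. Such an argument needs that further theory, and it still takes Kasuya's theorem as its input.

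\medskip

We use none of these results. The forms whose wedge products with $A^\bullet_\Gamma$ integrate to zero make up a complement $B^\bullet_\Gamma$, stable under $\de$ and the symplectic star. A sum of Lie derivatives and their squares is null-homotopic by Cartan's formula and triangular by Lie's theorem. For a generic value of one parameter its diagonal is invertible on $B^\bullet_\Gamma$, so $B^\bullet_\Gamma$ is $\de$-exact. The star makes it $\dl$-exact, and a short induction shows that its Bott-Chern and Aeppli cohomologies vanish. The only analysis is the Fredholm alternative for scalar operators, and the only property of $\Gamma$ that matters is the compactness of $X$. A reader who prefers to quote Kasuya's de Rham theorem may skip Section \ref{sec:exact}, and what remains is linear algebra and Stokes' theorem.

Several ideas have precedents. Lemma \ref{lem:algebra} is the acyclic case of the principle in \cite{stelzig}, and its proof is the usual staircase argument; compare \cite[Proposition 1.8]{angella-kasuya}. Poincar\'e duality on sub-complexes is used in \cite[\S2]{angella-kasuya-1} to prove injectivity in cohomology. Inverting a null-homotopic operator is the classical Casimir argument, \cite{chevalley-eilenberg}, and M. Rumin inverts a Lie derivative in this way in representations of nilpotent groups, \cite[proof of Theorem 5.2]{rumin}. What we have not found in the literature is the argument of Section \ref{sec:exact}, which treats an arbitrary solvmanifold with a single operator.

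\section{Preliminaries on bi-differential complexes}

Let $B^\bullet$ be a graded vector space, zero in negative degrees, with endomorphisms $\de$ and $\delta$ of degrees $1$ and $-1$ such that $\de^2=\delta^2=\de\delta+\delta\de=0$. Define $H^\bullet_{BC}(B^\bullet)$ and $H^\bullet_A(B^\bullet)$ as in the Introduction, with $\delta$ in place of $\dl$.

\begin{lem}\label{lem:algebra}
If $\ker\de=\imm\de$ and $\ker\delta=\imm\delta$, then $H^\bullet_A(B^\bullet)=H^\bullet_{BC}(B^\bullet)=0$.
\end{lem}

\begin{proof}
We show $H^k_A=0$ by induction on $k$, the case $k<0$ being trivial. Let $x\in B^k$ with $\de\delta x=0$. Then $\delta x=\de y$ for some $y\in B^{k-2}$, and $\de\delta y=-\delta^2x=0$. By induction $y=\de u+\delta v$. Hence $\delta(x+\de v)=\de y-\de\delta v=0$, and $x+\de v\in\imm\delta$.

Now let $\de x=\delta x=0$, and write $x=\de y$. Then $\de\delta y=-\delta x=0$, so $y=\de u+\delta v$ by the first part, and $x=\de\delta v$.
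\end{proof}

\section{Preliminaries on symplectic structures}

For a manifold $X$, let $\Omega^\bullet$ denote its smooth complex-valued forms. If $\omega$ is a symplectic form and $\dim X=2n$, the {\em symplectic star} $\star\colon\Omega^k\to\Omega^{2n-k}$ is defined pointwise by
$$ \eta\wedge\star\zeta \;=\; \omega^{-1}(\eta,\zeta)\,\frac{\omega^n}{n!} \qquad\text{for }\eta,\zeta\in\Omega^k \;, $$
where $\omega^{-1}$ is the $\C$-bilinear, $(-1)^k$-symmetric pairing that $\omega$ induces on $k$-forms. We use the standard identities, \cite[\S1, \S2]{brylinski},
\begin{equation}\label{eq:star}
\eta\wedge\star\zeta=\pm\,\zeta\wedge\star\eta \;,\qquad \star^2=\id \;,\qquad \dl=\pm\star\de\,\star \;,\qquad \de\dl+\dl\de=0 \;,
\end{equation}
where the signs depend only on the degree. These operators are real, so $H^\bullet_\sharp(\Omega^\bullet)=H^\bullet_\sharp(X;\R)\otimes_\R\C$ for $\sharp\in\{BC,A\}$.

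\begin{cor}\label{cor:criterion}
Let $\Omega^\bullet=A^\bullet\oplus B^\bullet$, with both graded summands stable under $\de$ and $\star$. If $(B^\bullet,\de)$ is exact, then the inclusion $A^\bullet\hookrightarrow\Omega^\bullet$ induces isomorphisms on $H^\bullet_{BC}$ and $H^\bullet_A$.
\end{cor}

\begin{proof}
By \eqref{eq:star}, both summands are stable under $\dl$, and $(B^\bullet,\dl)$ is exact. So $H^\bullet_\sharp(\Omega^\bullet)=H^\bullet_\sharp(A^\bullet)\oplus H^\bullet_\sharp(B^\bullet)$, and the last term is zero by Lemma \ref{lem:algebra}.
\end{proof}

\section{Cohomologies for solvmanifolds}

\subsection{Notations}
Let $X=\solvmfd$ be a solvmanifold of dimension $m$. We view the Lie algebra $\g$ of $G$ as the left-invariant vector fields, which descend to $X$, and we identify forms on $X$ with $\Gamma$-invariant forms on $G$. Functions are complex-valued.

We recall how $A^\bullet_\Gamma$ is defined. The nilradical $\n\supseteq[\g,\g]$ has a vector space complement $V$ such that
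$$ \ad_\s(Y+Z)\;:=\;(\ad_Y)_\s \;, \qquad Y\in V,\ Z\in\n \;, $$
is a linear map from $\g$ onto a space of commuting semi-simple derivations; here $(\ad_Y)_\s$ is the semi-simple part of $\ad_Y$, \cite[Proposition III.1.1]{DER}. This map integrates to $\Ad_\s\colon G\to\Aut(\g)$. Take a basis $e_1,\dots,e_m$ of $\g_\C$ with $\Ad_\s(g)e_i=\alpha_i(g)e_i$, and its dual basis $x_1,\dots,x_m$. For $I=\{i_1<\dots<i_p\}$, put
$$ x_I:=x_{i_1}\wedge\dots\wedge x_{i_p} \;,\qquad \alpha_I:=\alpha_{i_1}\cdots\alpha_{i_p} \;,\qquad \lambda_I:=\de\alpha_I/\alpha_I\in\g_\C^* \;. $$
Then
\begin{equation}\label{eq:A}
A^\bullet_\Gamma \;:=\; \C\left\langle\, \alpha_I\,x_I \;:\; \alpha_I|_\Gamma=1 \,\right\rangle \;\subseteq\;\Omega^\bullet \;.
\end{equation}
The $x_I$ with a given $\alpha_I$ span a weight space of $\Ad_\s$, so $A^\bullet_\Gamma$ does not depend on the eigenbasis. It is a complex. Indeed, $\de(\alpha_Ix_I)=\alpha_I(\lambda_I\wedge x_I+\de x_I)$, and both terms in parentheses have the weight of $x_I$: the maps $\Ad_\s(g)$ are automorphisms, and they fix $\lambda_I$ because $\ad_\s(\g)\g\subseteq[\g,\g]\subseteq\ker\lambda_I$.

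We choose the basis as follows. The Lie algebra $\ad(\g)+\ad_\s(\g)$ is solvable, since its derived algebra lies in $\ad(\g)$. By Lie's theorem it preserves a complete flag of $\g_\C$, and we take the eigenvectors $e_i$ adapted to this flag. The triangular matrix $\ad_Y-\ad_\s(Y)$ is nilpotent for $Y\in V\cup\n$, so by linearity its diagonal vanishes for all $Y$. Thus $\ad_Y$ is upper triangular with diagonal entries $\lambda_i(Y)$. Since the Lie derivative of $x_i$ is $\Lie_Yx_i=-x_i\circ\ad_Y$, we get, for $Y\in\g$ and $f\in C^\infty(X)$,
\begin{equation}\label{eq:triangular}
\Lie_Y(f\,x_I) \;=\; \big(Yf-\lambda_I(Y)f\big)\,x_I+\sum_{J\succ I}f_J\,x_J \qquad\text{for some } f_J\in C^\infty(X) \;,
\end{equation}
where $J\succ I$ means $\sum_{j\in J}j>\sum_{i\in I}i$.

Fix a real left-invariant volume form $\nu$. Then $\Lie_Y\nu=-\sum_i\lambda_i(Y)\,\nu$ is exact on the compact manifold $X$, so $\sum_i\lambda_i=0$ by Stokes' theorem. Hence $\alpha_1\cdots\alpha_m=1$, and each $Y\in\g$ is skew-symmetric for $\langle f,f'\rangle:=\int_Xf\,\overline{f'}\,\nu$.

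For a character $\alpha\colon G\to\C^*$, set $E_\alpha:=\C\alpha$ if $\alpha|_\Gamma=1$, and $E_\alpha:=0$ otherwise. In the first case $\alpha$ is a function on $X$, hence bounded, hence unitary. Let $E_\alpha^\perp$ be the orthogonal complement of $E_\alpha$ in $C^\infty(X)$. We have $\Omega^\bullet=A^\bullet_\Gamma\oplus B^\bullet_\Gamma$, where
$$ A^\bullet_\Gamma\;=\;\bigoplus_IE_{\alpha_I}\,x_I \qquad\text{and}\qquad B^\bullet_\Gamma\;:=\;\bigoplus_IE_{\alpha_I}^\perp\,x_I \;. $$

\begin{lem}\label{lem:complement}
A form $\eta$ lies in $B^\bullet_\Gamma$ if and only if $\int_X\eta\wedge\zeta=0$ for all $\zeta\in A^\bullet_\Gamma$. In particular, $B^\bullet_\Gamma$ is stable under $\de$.
\end{lem}

\begin{proof}
The complement $I^c$ of $I$ has $\alpha_{I^c}=\alpha_I^{-1}$. So $A^\bullet_\Gamma$ is spanned by the forms $\overline{\alpha_I}\,x_{I^c}$ with $\alpha_I|_\Gamma=1$. For $\eta=\sum_Jf_Jx_J$, the integral of $\eta\wedge\overline{\alpha_I}\,x_{I^c}$ is a non-zero constant times $\langle f_I,\alpha_I\rangle$. This proves the first claim. The second follows from $\int_X\de\eta\wedge\zeta=\pm\int_X\eta\wedge\de\zeta$.
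\end{proof}

\subsection{Exactness of the complement}\label{sec:exact}

Fix a basis $Y_1,\dots,Y_m$ of $\g$. We use two textbook facts, see, e.g., \cite[Chapter 5, Appendix A]{taylor}. First, an operator $Q=\sum_jY_j^2+(\text{terms of order}\le1)$ is Fredholm of index zero from the Sobolev space $W^{2,2}(X)$ to $L^2(X)$, and $f$ is smooth whenever $Qf$ is. Second, a compact operator has at most countably many eigenvalues.

\begin{lem}\label{lem:scalar}
Let $\alpha$ be a character of $G$, and write $\lambda:=\de\alpha/\alpha=a+\sqrt{-1}\,b$ with $a,b\in\g^*$. Let $Y_0\in\g$, and assume that $a=0$ or $a(Y_0)\neq0$. Then, for all but countably many $t\in\R$, the operator
$$ Q_{\alpha,t}\;:=\;\sum_{j=1}^m\big(Y_j-\lambda(Y_j)\big)^2+t\,\big(Y_0-\lambda(Y_0)\big) $$
maps $E_\alpha^\perp$ bijectively onto itself.
\end{lem}

\begin{proof}
Write $Q_t:=Q_{\alpha,t}$ and $Y_j-\lambda(Y_j)=D_j-a_j$, where $a_j:=a(Y_j)$ and $D_j:=Y_j-\sqrt{-1}\,b(Y_j)$. The $D_j$ are skew-symmetric, so
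\begin{equation}\label{eq:energy}
\operatorname{Re}\,\langle Q_tf,f\rangle \;=\; -\sum_{j=1}^m\|D_jf\|^2+\Big(\sum_{j=1}^ma_j^2-t\,a_0\Big)\|f\|^2 \;.
\end{equation}

Suppose $a=0$. If $Q_tf=0$, then \eqref{eq:energy} gives $\de f=f\lambda$. So $f/\alpha$ is constant on $G$, that is, $f\in E_\alpha$. Conversely, every $D_j$ kills $E_\alpha$. Hence $\ker Q_t=E_\alpha$ and, by skew-symmetry, the image of $Q_t$ is orthogonal to $E_\alpha$. Since the index is zero, the image is the whole orthogonal complement. By regularity, the claim holds for every $t$.

Suppose $a_0\neq0$. Then $\alpha$ is not unitary, so $E_\alpha=0$. Choose $r\in\R$ with $r\,a_0>\sum_{j=1}^ma_j^2$. By \eqref{eq:energy}, $Q_r\colon W^{2,2}\to L^2$ is injective, hence invertible. We have
$$ Q_t\;=\;Q_r\,\big(\id+(t-r)K\big) \;,\qquad K\;:=\;Q_r^{-1}(D_0-a_0) \;, $$
and $K$ is compact on $W^{2,2}$ by Rellich's lemma. So $Q_t$ is injective for all but countably many $t$. For these $t$ it is bijective on $C^\infty(X)$, by index zero and regularity.
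\end{proof}

The next statement is equivalent to Kasuya's de Rham theorem.

\begin{prop}\label{prop:exact}
The complex $(B^\bullet_\Gamma,\de)$ is exact.
\end{prop}

\begin{proof}
Choose $Y_0\in\g$ outside the kernels of the finitely many non-zero functionals $\operatorname{Re}\lambda_I$. By Lemma \ref{lem:scalar}, there is a $t$ such that $Q_{\alpha_I,t}$ is a bijection of $E^\perp_{\alpha_I}$ for every $I$. By Cartan's formula,
$$ P\;:=\;\sum_{j=1}^m\Lie_{Y_j}^2+t\,\Lie_{Y_0}\;=\;\de h+h\de \;,\qquad\text{where}\quad h\;:=\;\sum_{j=1}^m\iota_{Y_j}\Lie_{Y_j}+t\,\iota_{Y_0} \;. $$
The projection $q\colon\Omega^\bullet\to B^\bullet_\Gamma$ along $A^\bullet_\Gamma$ acts on each coefficient separately, and it commutes with $\de$ by Lemma \ref{lem:complement}. Thus $qP=\de(qh)+(qh)\de$ induces zero on $H^\bullet(B^\bullet_\Gamma,\de)$.

On the other hand, \eqref{eq:triangular} shows that the endomorphism $qP$ of $B^\bullet_\Gamma=\bigoplus_IE^\perp_{\alpha_I}x_I$ is triangular, with diagonal entries $Q_{\alpha_I,t}$. It is therefore an automorphism of the complex $B^\bullet_\Gamma$. Hence $H^\bullet(B^\bullet_\Gamma,\de)=0$.
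\end{proof}

\subsection{Symplectic cohomologies}

\begin{thm}\label{thm:main}
Let $X=\solvmfd$ be a solvmanifold, and let $\omega$ be a symplectic form on $X$ with $\omega\in A^2_\Gamma$. Then $A^\bullet_\Gamma$ is stable under $\de$ and $\dl$, and its inclusion in $\Omega^\bullet$ induces isomorphisms
$$ H^\bullet_{BC}(A^\bullet_\Gamma)\stackrel{\simeq}{\to}H^\bullet_{BC}(X;\R)\otimes_\R\C \qquad\text{and}\qquad H^\bullet_{A}(A^\bullet_\Gamma)\stackrel{\simeq}{\to}H^\bullet_{A}(X;\R)\otimes_\R\C \;. $$
\end{thm}

\begin{proof}
By Corollary \ref{cor:criterion}, Lemma \ref{lem:complement}, and Proposition \ref{prop:exact}, it remains to see that $\star$ preserves both summands.

\step{1}{The summand $A^\bullet_\Gamma$.}
The forms $\alpha_1x_1,\dots,\alpha_mx_m$ are a complex coframe on $G$, and $\gamma\in\Gamma$ multiplies $\alpha_Ix_I$ by $\alpha_I(\gamma)$. So $A^\bullet_\Gamma$ consists of the $\Gamma$-invariant forms with constant coefficients in this coframe. Since $\omega$ is such a form, $\star$ commutes with $\Gamma$ and has a constant matrix in this coframe. Hence it preserves $A^\bullet_\Gamma$.

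\step{2}{The summand $B^\bullet_\Gamma$.}
For $\eta\in B^k_\Gamma$ and $\zeta\in A^k_\Gamma$, we have $\int_X\star\eta\wedge\zeta=\pm\int_X\eta\wedge\star\zeta=0$, by \eqref{eq:star}, Step 1, and Lemma \ref{lem:complement}. By the same lemma, $\star\eta\in B^\bullet_\Gamma$.
\end{proof}

\section{Applications}

We add two by-products of the proof.

\subsection{Arbitrary left-invariant symplectic structures}
The hypothesis $\omega\in A^2_\Gamma$ can be dropped at the price of a larger finite-dimensional complex. Set $F:=\sum_IE_{\alpha_I}\subseteq C^\infty(X)$.

\begin{cor}
For every left-invariant symplectic form on $X$, the complex $F\otimes\wedge^\bullet\g_\C^*$ computes the symplectic Bott-Chern and Aeppli cohomologies.
\end{cor}

\begin{proof}
Both $F$ and $F^\perp$ are stable under $\g$. So both summands of $\Omega^\bullet=(F\otimes\wedge^\bullet\g_\C^*)\oplus(F^\perp\otimes\wedge^\bullet\g_\C^*)$ are stable under $\de$ and $\star$. The second is a direct summand of the complex $\Omega^\bullet$ and lies in the exact complex $B^\bullet_\Gamma$, so it is exact. Apply Corollary \ref{cor:criterion}.
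\end{proof}

Macr\`i's theorem is obtained in the same way with $\C$ in place of $F$, the second summand being then exact by hypothesis.

\subsection{Twisted symplectic cohomologies}
For a character $\rho$ of $G$, the forms on $G$ with $\gamma^*\eta=\rho(\gamma)\eta$ for all $\gamma\in\Gamma$ make up the de Rham complex $\Omega^\bullet_\rho=\rho\cdot\Omega^\bullet$ of a flat line bundle on $X$. Set $A^\bullet_\rho:=\C\left\langle\alpha_Ix_I:\alpha_I|_\Gamma=\rho|_\Gamma\right\rangle$.

\begin{cor}
If $\omega\in A^2_\Gamma$ is symplectic, then $A^\bullet_\rho\hookrightarrow\Omega^\bullet_\rho$ induces isomorphisms on $H^\bullet_{BC}$ and $H^\bullet_A$.
\end{cor}

\begin{proof}
Replace $x_I$ by $\rho\,x_I$ and $\alpha_I$ by $\alpha_I/\rho$. Formula \eqref{eq:triangular} holds with $\lambda_I-\de\rho/\rho$ in place of $\lambda_I$. We have $A^\bullet_\rho=\bigoplus_IE_{\alpha_I/\rho}\,\rho\,x_I$, and the computation in Lemma \ref{lem:complement} identifies $\bigoplus_IE^\perp_{\alpha_I/\rho}\,\rho\,x_I$ with the annihilator of $A^\bullet_{1/\rho}$. The proofs of Proposition \ref{prop:exact} and Theorem \ref{thm:main} then apply unchanged.
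\end{proof}

Summing over the local systems that come from characters of the Zariski closure of $\Ad_\s(\Gamma)$ gives the twisted statements \cite[Theorem 6.6, Corollary 6.7]{angella-kasuya}.

\end{document}
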